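\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Vaught's conjecture for stable theories of bounded arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\cb}{cb}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\M}{\mathbb{M}}

\begin{document}
\maketitle

\begin{abstract}
We prove Vaught's conjecture for binary stable theories, and more generally for stable theories of bounded arity. Such a theory has continuum many countable models unless it is $\omega$-stable. The main step is to show that a small stable theory of bounded arity admits finite coding.
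\end{abstract}

\section{Introduction}

Shelah, Harrington and Makkai \cite{SHM} proved that an $\omega$-stable theory has either countably many or continuum many countable models. Vaught's conjecture asserts this for every complete countable theory $T$. We write $I(T)$ for the number of countable models of $T$ up to isomorphism. Buechler \cite{Bue} confirmed the conjecture for superstable theories of finite rank. For stable theories in general it is open, and the survey of Pillay and Tanovi\'c \cite{PT} also lists as open whether a stable theory can satisfy $1<I(T)<\aleph_0$.

Outside the superstable case, progress has depended on assumptions about the size of canonical bases. Pillay \cite{Pil92} settled Vaught's conjecture for trivial $1$-based theories. Loveys and Tanovi\'c \cite{LT} extended this to trivial theories which admit \emph{finite coding} in the sense of Hrushovski \cite{Hru}, that is, in which the canonical base of every type in finitely many variables is algebraic over a finite tuple.

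Another way to approach the conjecture is to restrict the arity of the theory. Among unstable theories this has been done, for instance, by Moconja and Tanovi\'c \cite{MT}, who proved it for binary stationarily ordered theories.

\begin{definition}
A theory $T$ has \emph{arity at most $k$} if every formula is equivalent modulo $T$ to a Boolean combination of formulas with at most $k$ free variables each. It has \emph{bounded arity} if this holds for some $k\geq 1$, and it is \emph{binary} if this holds for $k=2$.
\end{definition}

The language may be infinite, and the formulas with $k$ free variables may contain quantifiers. A binary stable theory need not be superstable, as is shown by a descending chain of equivalence relations with infinite splitting. It need not be $1$-based either, as is shown by the tree in which every vertex has infinite valence. Our main result is the following.

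\begin{theorem}\label{T-main}
Let $T$ be a complete countable stable theory of bounded arity with infinite models. If $T$ is not $\omega$-stable, then $I(T)=2^{\aleph_0}$. In all cases $I(T)$ is $1$, $\aleph_0$ or $2^{\aleph_0}$.
\end{theorem}

The hypothesis is usually checked through quantifier elimination, so we record that case separately.

\begin{corollary}\label{C-main}
Vaught's conjecture holds for every complete countable stable theory which eliminates quantifiers in a language consisting of constants, unary function symbols and relation symbols of bounded arity. No such theory satisfies $1<I(T)<\aleph_0$.
\end{corollary}

We reduce Theorem~\ref{T-main} to the theorem of Loveys and Tanovi\'c. Recall that $T$ is \emph{small} if it has only countably many types over the empty set. The main new ingredient is:

\begin{theorem}\label{T-coding}
A small stable theory of bounded arity admits finite coding.
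\end{theorem}

The proof starts from a tuple which witnesses the failure of finite coding while none of its proper subtuples does. The arity bounds the length of such tuples, so we can take one of maximal length. Amalgamating independent copies of it in two stages produces a second such tuple with larger local ranks. Iterating, we obtain continuum many sequences of local ranks, which is impossible in a small stable theory of bounded arity.

Herwig's example \cite{Her} shows that the bound on the arity cannot be dropped from Theorem~\ref{T-coding}. We leave open whether it can be replaced by triviality. This would give Vaught's conjecture for all trivial stable theories.

Section 2 recalls what we need about forking and about countable models. In Section 3 we describe the effect of bounded arity on forking and on local ranks. Section 4 contains the construction and the proof of Theorem~\ref{T-coding}, and in Section 5 we deduce Theorem~\ref{T-main}.

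\section{Preliminaries}

From now on $T$ is a complete countable stable theory with infinite models, and $\M$ is a monster model of $T$. The first subsection fixes notation and lists standard facts, for which we refer to \cite[Chapter 1]{GST}. The second states the results on countable models that we use.

\subsection{Canonical bases and local ranks}

Sets and tuples are taken in $\M^{eq}$, and $\acl$ is the algebraic closure in $\M^{eq}$. A tuple is \emph{real} if its entries lie in $\M$. Tuples may be infinite unless we say otherwise. A subtuple is specified by a set of positions. We write $a\ind_A b$ for forking independence and $a\equiv_A b$ for equality of types over $A$.

Let $\cb(a/C)$ denote the algebraic closure of the canonical base of $\stp(a/C)$.

\begin{fact}\label{F-cb}
Let $a$ be a tuple and $C$ a set.

$(1)$ $\cb(a/C)$ is the smallest algebraically closed set $E\subseteq\acl(C)$ such that $a\ind_E C$.

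$(2)$ If $C\subseteq C'$ and $a\ind_C C'$, then $\cb(a/C')=\cb(a/C)$.

$(3)$ If $J$ is an infinite Morley sequence in $\stp(a/C)$, then $\cb(a/C)\subseteq\acl(J)$.
\end{fact}

Let $p(x)$ be a complete type in finitely many real variables. For each finite set $\Delta$ of formulas $\delta(x;w)$, the local rank $R_\Delta(p)=R(p,\Delta,\aleph_0)$ is a natural number. We call
\[
\rho(p)=\bigl(R_\Delta(p)\bigr)_\Delta
\]
the \emph{rank sequence} of $p$, and we write $\rho(a/A)$ for $\rho(\tp(a/A))$. Rank sequences in the same variables are ordered coordinatewise, and $<$ means $\leq$ and $\neq$. They are invariant under automorphisms of $\M$.

\begin{fact}\label{F-rank}
$(1)$ If $A\subseteq B$, then $\rho(a/B)\leq\rho(a/A)$, with equality if and only if $a\ind_A B$.

$(2)$ If $p_0\subseteq p_1\subseteq\cdots$ are complete types, then $\rho(\bigcup_m p_m)$ is the coordinatewise minimum of the $\rho(p_m)$.
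\end{fact}

\subsection{Triviality, finite coding, countable models}

The theory $T$ is \emph{trivial} if any three tuples which are pairwise independent over a set are independent over that set. By finite character it is enough to consider finite tuples.

We call a set \emph{finitely coded} if it is contained in $\acl(d)$ for some finite tuple $d$. The tuple $d$ is not required to lie in the set. Subsets, finite unions and algebraic closures of finitely coded sets are finitely coded.

\begin{definition}\emph{\cite{Hru}}
The theory $T$ \emph{admits finite coding} if $\cb(a/C)$ is finitely coded for every finite tuple $a$ and every set $C$.
\end{definition}

It is enough to check this for real tuples, since $a\in\dcl(a')$ implies $\cb(a/C)\subseteq\cb(a'/C)$.

\begin{theorem}\emph{(Loveys--Tanovi\'c \cite{LT})}\label{T-LT}
If $T$ is trivial, admits finite coding and is not superstable, then $I(T)=2^{\aleph_0}$. \qed
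\end{theorem}

\begin{theorem}\emph{(Low--Pillay \cite{LP})}\label{T-LP}
If $T$ is superstable but not $\omega$-stable and $I(T)<2^{\aleph_0}$, then an infinite group is definable in $\M^{eq}$. \qed
\end{theorem}

\begin{theorem}\emph{(Shelah--Harrington--Makkai \cite{SHM})}\label{T-SHM}
If $T$ is $\omega$-stable, then $I(T)\leq\aleph_0$ or $I(T)=2^{\aleph_0}$. \qed
\end{theorem}

\begin{theorem}\emph{(Lachlan \cite{Lac})}\label{T-Lac}
If $T$ is superstable, then $I(T)=1$ or $I(T)\geq\aleph_0$. \qed
\end{theorem}

\section{Forking in theories of bounded arity}

The bound on the arity enters our arguments only through the first two lemmas of this section. The first concerns a notion which goes back to Goode \cite{Goo}.

\begin{definition}
The theory $T$ is \emph{totally $k$-trivial} if the following holds for every set $B$, every tuple $a$ and every family of tuples $(b_i)_{i\in I}$, where $b_J=(b_i)_{i\in J}$: if $a\ind_B b_J$ for all $J\subseteq I$ with $|J|\leq k$, then $a\ind_B b_I$.
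\end{definition}

Statements of the following kind are well known (compare \cite{Goo,Wal}). We give a proof because we need it for imaginaries.

\begin{lemma}\label{L-total}
If $T$ has arity at most $k$, then $T$ is totally $k$-trivial.
\end{lemma}

\begin{proof}
Suppose that $a\ind_B b_J$ whenever $|J|\leq k$. Choose a model $N$ with $B\subseteq N^{eq}$ and $N\ind_B ab_I$, and fix a well-ordering of $I$. Choose successively real tuples $a^*$ and $b_i^*$ with $a\in\dcl(a^*)$, $b_i\in\dcl(b_i^*)$ and
\[
a^*\ind_a Nb_I,\qquad b_i^*\ind_{b_i}N\,a^*\,b_I\,(b_j^*)_{j<i}.
\]
By transitivity, for every $J\subseteq I$ we have $a\ind_B b_J$ if and only if $a^*\ind_N b^*_J$.

Let $a'\equiv_N a^*$ with $a'\ind_N b^*_I$. Types over $N$ are stationary, so $a'\equiv_{Nb^*_J}a^*$ whenever $|J|\leq k$. An instance of a formula with at most $k$ free variables involves entries from at most $k$ of the tuples $b_i^*$. The bound on the arity therefore gives $a'\equiv_{Nb^*_I}a^*$. Hence $a^*\ind_N b_I^*$, and so $a\ind_B b_I$.
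\end{proof}

\begin{lemma}\label{L-count}
If $T$ is small and has bounded arity, then there are only countably many rank sequences.
\end{lemma}

\begin{proof}
Let $T$ have arity at most $k$. Given a finite real tuple $a$ and a set $C$, let $(a_i)_{i\leq\omega}$ be a Morley sequence in $\stp(a/C)$. Put $J=(a_i)_{i<\omega}$ and $E=\cb(a/C)$. Then $a_\omega\ind_E CJ$, and $E\subseteq\acl(J)$ by Fact~\ref{F-cb}(3). Therefore
\[
\rho(a/C)=\rho(a_\omega/E)=\rho(a_\omega/J).
\]
So $\rho(a/C)$ is determined by the type of $(a_i)_{i\leq\omega}$ over the empty set. By indiscernibility and the bound on the arity, that type is determined by $\tp(a_0,\dots,a_{k-1})$. Since $T$ is small, there are only countably many possibilities.
\end{proof}

We now draw two consequences of total $k$-triviality.

\begin{corollary}\label{C-cb}
Suppose that $T$ is totally $k$-trivial. Then for every tuple $y$, finite or infinite, and every set $C$,
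\[
\cb(y/C)=\acl\Bigl(\bigcup_u \cb(u/C)\Bigr),
\]
where $u$ ranges over the subtuples of $y$ of length at most $k$.
\end{corollary}

\begin{proof}
Let $E$ be the right-hand side. Clearly $E\subseteq\cb(y/C)$. We have $C\ind_E u$ for each $u$, hence $C\ind_E y$, which gives the other inclusion.
\end{proof}

For superstable theories the next proposition is due to Goode \cite{Goo}. The argument below does not use regular types.

\begin{proposition}\label{P-trivial}
If $T$ is totally $k$-trivial, then $T$ is trivial, and no infinite group is definable in $\M^{eq}$.
\end{proposition}

\begin{proof}
Fix a set $A$. Call a finite family of finite tuples a \emph{circuit} if it is dependent over $A$ while all its proper subfamilies are independent over $A$. By total $k$-triviality, a circuit has at most $k+1$ members. A counterexample to triviality over $A$ is a circuit with three members. It therefore suffices to show that from a circuit with $m\geq3$ members we can obtain a larger one.

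Write the circuit as $(U,c)$, where $U$ is the family of its first $m-1$ members. Let $(U_j)_{j<\omega}$ be a Morley sequence in $\stp(U/Ac)$. This sequence is dependent over $A$. Indeed, otherwise Fact~\ref{F-cb}(3), applied to the even and to the odd terms, would give $\cb(U/Ac)\subseteq\acl(A)$, and hence $U\ind_A c$. So the family of all members of all the $U_j$ contains a circuit $W$.

Suppose that $W$ meets some $U_j$ in a nonempty proper subfamily $V$ of $U_j$. Since $(U_j,c)$ is a circuit, $V\ind_A c$. We also have $V\ind_{Ac}(U_i)_{i\neq j}$, and therefore $V\ind_A W\setminus V$. Both $V$ and $W\setminus V$ are independent over $A$, being proper subfamilies of circuits. Thus $W$ is independent over $A$, a contradiction.

It follows that $W$ is a union of some of the $U_j$. There are at least two of them, since each $U_j$ is independent over $A$. Hence $W$ has at least $2(m-1)>m$ members, and triviality follows.

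Finally, let $g,h$ be independent generic elements of an infinite definable group, over a model containing its parameters. Then $g,h,gh$ are pairwise independent but not independent over that model, which contradicts triviality.
\end{proof}

\section{The construction}

Our aim in this section is the following dichotomy. It does not require $T$ to be small.

\begin{theorem}\label{T-dichotomy}
Let $T$ be totally $k$-trivial. Then either $T$ admits finite coding, or there are $2^{\aleph_0}$ distinct rank sequences.
\end{theorem}

Until the end of its proof we assume that $T$ is totally $k$-trivial and does not admit finite coding.

\begin{definition}
A finite real tuple $y$ is \emph{critical over $C$} if $\cb(y/C)$ is not finitely coded, while $\cb(u/C)$ is finitely coded for every proper subtuple $u$ of $y$.
\end{definition}

Every finite real tuple $y$ for which $\cb(y/C)$ is not finitely coded has a subtuple which is critical over $C$. In particular, critical tuples exist. They are nonempty, and by Corollary~\ref{C-cb} they have length at most $k$. Let $n$ be the greatest length of a tuple which is critical over some set.

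\begin{definition}
A triple $(y,A,C)$ is \emph{admissible} if $A\subseteq C$ are algebraically closed, $A$ is finitely coded, and $y$ has length $n$ and is critical over $C$.
\end{definition}

Admissible triples exist, since we may take $A=\acl(\emptyset)$. In an admissible triple we have $\cb(y/C)\not\subseteq A$, and therefore
\[
\rho(y/C)<\rho(y/A). \leqno(1)
\]
We will find two further admissible triples whose rank sequences subdivide this interval.

\medskip

Fix an admissible triple $(y,A,C)$, and assume for the next three lemmas that
\[
\cb(u/C)\subseteq A\quad\text{for every proper subtuple $u$ of $y$.} \leqno(2)
\]
Let $b,y^1,y^2,\dots$ be a Morley sequence in $\tp(y/C)$ with $y^1=y$, and put
\[
Y=(y^i)_{i\geq1},\qquad B=\acl(Ab).
\]
Note that $B$ is finitely coded. Now choose a Morley sequence $Z=(Y_j)_{j<\omega}$ in $\tp(Y/B)$ such that
\[
Z\ind_B C.
\]
We write $Y_j=(y_j^i)_{i\geq1}$ and call the $n$-tuples $y^i_j$ the \emph{blocks} of $Z$. We regard $Z$ as a single infinite real tuple, partitioned into its blocks.

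Since $Y\ind_C b$, the sequence $Y$ is an indiscernible set over $\acl(Cb)$, and hence over $B$. In particular every block realizes $\tp(y/B)$.

\begin{lemma}\label{L-big}
The set $\cb(Z/C)$ is not finitely coded.
\end{lemma}

\begin{proof}
Put
\[
F=\acl\bigl(A\cup\cb(y/C)\bigr),\quad
E=\acl\bigl(A\cup\cb(Z/C)\bigr),\quad
G=\acl\bigl(A\cup\cb(Y/B)\bigr).
\]
We show that $E=F$. This suffices, because $A$ is finitely coded and $F$ is not.

We have $b\ind_F C$. Since $F\subseteq C$ and $B\subseteq\acl(Fb)$, the choice of $Z$ gives $Z\ind_{Fb}C$. Hence $Z\ind_F C$, and so $E\subseteq F$.

By Fact~\ref{F-cb}(3), applied to the Morley sequences $Y$ and $Z$,
\[
F\subseteq\acl(AY)\qquad\text{and}\qquad G\subseteq\acl(AZ).
\]
As $Y\ind_G B$, the first inclusion gives $F\ind_G b$. Since $E\subseteq F$, it follows that $F\ind_{EG}b$. As $Z\ind_E C$, the second inclusion gives $F\ind_E G$. By transitivity, $F\ind_E b$. Together with $b\ind_F C$ this yields $b\ind_E C$. Thus $\cb(y/C)=\cb(b/C)\subseteq E$, and so $F\subseteq E$.
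\end{proof}

\begin{lemma}\label{L-critical}
Some finite subtuple of $Z$ is critical over $C$.
\end{lemma}

\begin{proof}
Permute the indices $j$, and for each $j$ separately permute the indices $i$. Since $Y$ is an indiscernible set over $B$, the result is again a Morley sequence in $\tp(Y/B)$ which is independent from $C$ over $B$. By stationarity it has the same type over $C$ as $Z$.

Consequently the subtuples $u$ of $Z$ of length at most $k$ realize only finitely many types over $C$. As $C$ is algebraically closed, they give only finitely many sets $\cb(u/C)$. By Corollary~\ref{C-cb} and Lemma~\ref{L-big}, one of these sets is not finitely coded. The corresponding $u$ has a critical subtuple.
\end{proof}

The maximality of $n$ is used in the next lemma.

\begin{lemma}\label{L-block}
Every finite subtuple of $Z$ which is critical over $C$ is a block.
\end{lemma}

\begin{proof}
Let $z$ be such a subtuple. Suppose that $z$ meets a block $y_j^i$ in a nonempty proper subtuple $u$ of that block, and let $z'$ be the rest of $z$.

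Let $u'$ be the subtuple of $y^i$ corresponding to $u$. By (2) we have $u'\ind_A C$. Since $y^i\ind_C b\,(y^l)_{l\neq i}$, we get $u'\ind_A B\,(y^l)_{l\neq i}$. As $Y_j\equiv_B Y$, this gives
\[
u\ind_A B\,(y_j^l)_{l\neq i}.
\]
Moreover $Y_j\ind_B C\,(Y_h)_{h\neq j}$. By transitivity, $u$ is independent over $A$ from the union of $C$ with all the blocks other than $y^i_j$. In particular,
\[
u\ind_A Cz'.
\]
Put $E'=\acl(A\cup\cb(z'/C))$. This set is finitely coded, because $z'$ is a proper subtuple of the critical tuple $z$. We have $z'\ind_{E'}C$ and $u\ind_{E'z'}C$, hence $z\ind_{E'}C$. So $\cb(z/C)$ is finitely coded, a contradiction.

Thus $z$ is a nonempty union of whole blocks. Each block has length $n$, and no critical tuple is longer than $n$. So $z$ is a single block.
\end{proof}

We can now carry out the subdivision.

\begin{proposition}\label{P-split}
For every admissible triple $(y,A,C)$ there are admissible triples $(y_0,A_0,C_0)$ and $(y_1,A_1,C_1)$ such that:

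\smallskip
\noindent $(i)$ $A\subseteq A_e$ and $y_e\equiv_A y$ for $e=0,1$;

\noindent $(ii)$ $\rho(y/C)=\rho(y_0/C_0)<\rho(y_0/A_0)\leq\rho(y_1/C_1)$.
\end{proposition}

\begin{proof}
The sets $\cb(u/C)$, for $u$ a proper subtuple of $y$, are finitely many finitely coded subsets of $C$. Adding them to $A$ and taking the algebraic closure gives an admissible triple, and the conclusion for the new triple implies the conclusion for the old one. So we may assume (2) and use $b$, $B$ and $Z$ as above. By Lemmas~\ref{L-critical} and~\ref{L-block}, some block $z$ of $Z$ is critical over $C$. Put
\[
(y_0,A_0,C_0)=\bigl(y,B,\acl(Cb)\bigr),\qquad (y_1,A_1,C_1)=(z,A,C).
\]

Since $y\ind_C b$, Fact~\ref{F-cb}(2) shows that $y$ is still critical over $C_0$, and we have $\rho(y/C_0)=\rho(y/C)$. As $B$ is finitely coded, both triples are admissible. Condition $(i)$ holds because $z\equiv_B y$. The strict inequality in $(ii)$ is (1) for the triple $(y_0,A_0,C_0)$. Finally, $z\equiv_B y$ and $z\ind_B C$ give
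\[
\rho(y/B)=\rho(z/B)=\rho(z/BC)\leq\rho(z/C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-dichotomy}]
Start with any admissible triple and apply Proposition~\ref{P-split} repeatedly. We obtain admissible triples $(y_s,A_s,C_s)$ indexed by the finite binary words $s$, where the triples at $s0$ and $s1$ come from the triple at $s$. Put
\[
p_s=\tp(y_s/A_s),\qquad \lambda_s=\rho(y_s/C_s),\qquad \mu_s=\rho(p_s).
\]
Then $p_{s0}$ and $p_{s1}$ extend $p_s$, we have $\lambda_s<\mu_s$ by (1), and
\[
\lambda_s=\lambda_{s0}<\mu_{s0}\leq\lambda_{s1}. \leqno(3)
\]
So $\mu_s$ is nonincreasing and $\lambda_s$ is nondecreasing along every branch. Moreover $\lambda_s$ increases strictly whenever the digit $1$ is appended.

For $\eta\in2^\omega$, let $p_\eta$ be the union of the types $p_s$ with $s$ an initial segment of $\eta$. This is a complete type over the union of the corresponding sets $A_s$. If $s\subseteq t$ are initial segments of $\eta$, then $\lambda_s\leq\lambda_t\leq\mu_t\leq\mu_s$. Fact~\ref{F-rank}(2) therefore gives
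\[
\lambda_s\leq\rho(p_\eta)\leq\mu_s\quad\text{for every initial segment $s$ of $\eta$.} \leqno(4)
\]

Now let $\eta$ and $\nu$ be distinct sequences, each containing the digit $1$ infinitely often. We may assume that $\eta$ extends $s0$ and $\nu$ extends $s1$ for some $s$. Choose an initial segment $t$ of $\nu$ which properly extends $s1$ and ends in $1$. By (3) and (4),
\[
\rho(p_\eta)\leq\mu_{s0}\leq\lambda_{s1}<\lambda_t\leq\rho(p_\nu).
\]
So these $2^{\aleph_0}$ types have pairwise distinct rank sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-coding}]
Let $T$ be small and of arity at most $k$. It is totally $k$-trivial by Lemma~\ref{L-total}, and it has only countably many rank sequences by Lemma~\ref{L-count}. By Theorem~\ref{T-dichotomy} it admits finite coding.
\end{proof}

\begin{remark}\rm
Smallness alone does not imply finite coding. First note that a small theory with finite coding has only countably many rank sequences. Indeed, if $E=\cb(a/C)\subseteq\acl(d)$ with $d$ finite, we may choose $d\ind_E a$, and then $\rho(a/C)=\rho(a/d)$ depends only on $\tp(ad)$.

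On the other hand, Herwig \cite{Her} constructed a small stable theory in which a finite tuple $a$ depends on every member of an infinite independent family. Index this family as $(b_q)_{q\in\mathbb Q}$. The types of $a$ over the sets $\{b_q:q<r\}$, for $r\in\mathbb R$, form a chain of forking extensions and so have distinct rank sequences. Hence his theory does not admit finite coding.
\end{remark}

\section{Proof of the main theorem}

It remains to combine Theorem~\ref{T-coding} with the results recalled in Section 2.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Let $T$ be stable of bounded arity, and suppose that $I(T)<2^{\aleph_0}$. We must show that $T$ is $\omega$-stable and that $I(T)$ is $1$ or $\aleph_0$.

The theory $T$ is small. Otherwise it would have $2^{\aleph_0}$ types over the empty set, while each countable model realizes only countably many. So $T$ admits finite coding by Theorem~\ref{T-coding}. By Lemma~\ref{L-total} and Proposition~\ref{P-trivial}, $T$ is trivial and no infinite group is definable in $\M^{eq}$.

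Theorem~\ref{T-LT} now shows that $T$ is superstable, and Theorem~\ref{T-LP} then shows that $T$ is $\omega$-stable. By Theorem~\ref{T-SHM} we have $I(T)\leq\aleph_0$, and by Theorem~\ref{T-Lac} the only possible values are $1$ and $\aleph_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-main}]
Choose $k\geq2$ bounding the arities of the relation symbols. Every term contains at most one variable, so every atomic formula contains at most $k$ variables. By quantifier elimination the theory has arity at most $k$, and Theorem~\ref{T-main} applies.
\end{proof}

Martin's conjecture is a strengthening of Vaught's conjecture which predicts the form of the Scott sentences of the countable models when $I(T)<2^{\aleph_0}$; see \cite[Section 2]{PT}. Bouscaren \cite{Bou} proved it for $\omega$-stable theories. Theorem~\ref{T-main} therefore also gives:

\begin{corollary}
Martin's conjecture holds for complete countable stable theories of bounded arity. \qed
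\end{corollary}

\begin{thebibliography}{99}

\bibitem{Bou} E. Bouscaren, Martin's conjecture for $\omega$-stable theories, Israel J. Math. 49 (1984), 15--25.

\bibitem{Bue} S. Buechler, Vaught's conjecture for superstable theories of finite rank, Ann. Pure Appl. Logic 155 (2008), 135--172.

\bibitem{Goo} J. B. Goode, Some trivial considerations, J. Symbolic Logic 56 (1991), 624--631.

\bibitem{Her} B. Herwig, Weight $\omega$ in stable theories with few types, J. Symbolic Logic 60 (1995), 353--373.

\bibitem{Hru} E. Hrushovski, Finitely based theories, J. Symbolic Logic 54 (1989), 221--225.

\bibitem{Lac} A. H. Lachlan, On the number of countable models of a countable superstable theory, in: Logic, Methodology and Philosophy of Science IV, North-Holland, 1973, 45--56.

\bibitem{LT} J. Loveys and P. Tanovi\'c, Countable models of trivial theories which admit finite coding, J. Symbolic Logic 61 (1996), 1279--1286.

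\bibitem{LP} L. F. Low and A. Pillay, Superstable theories with few countable models, Arch. Math. Logic 31 (1992), 457--465.

\bibitem{MT} S. Moconja and P. Tanovi\'c, Stationarily ordered types and the number of countable models, Ann. Pure Appl. Logic 171 (2020), 102765.

\bibitem{Pil92} A. Pillay, Countable models of $1$-based theories, Arch. Math. Logic 31 (1992), 163--169.

\bibitem{GST} A. Pillay, Geometric Stability Theory, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem{PT} A. Pillay and P. Tanovi\'c, The number of countable models of first-order theories, arXiv:2508.06854, 2025.

\bibitem{SHM} S. Shelah, L. Harrington and M. Makkai, A proof of Vaught's conjecture for $\omega$-stable theories, Israel J. Math. 49 (1984), 259--280.

\bibitem{Wal} R. Walker, Distality rank, J. Symbolic Logic 88 (2023), 704--737.

\end{thebibliography}
\end{document}
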